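\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\topi}{\underset{\{\pi\}}{\longrightarrow}}

\begin{document}

\title{\textsc{High-frequency central limit theorems for subordinated fields
on compact groups and symmetric spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T$ be an isotropic Gaussian field on a compact homogeneous space.
Marinucci and Peccati used bridges of a random walk to characterize the
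asymptotic Gaussianity of the frequency components of $F(T)$, when the space
is a connected Abelian group and $F$ is a Hermite polynomial. We give necessary
and sufficient conditions of this kind for every polynomial $F$, on every
compact group and every compact symmetric space. On irreducible symmetric
spaces we show that high-frequency Gaussianity is equivalent to high-frequency
ergodicity. For the sphere this proves a conjecture of the same authors.
Counterexamples show that the criteria do not extend to all square-integrable
$F$, and that the Abelian condition is not sufficient on general homogeneous
spaces.

\textbf{AMS classification -- }Primary 60B15; Secondary 60F05, 60G60, 43A90
\end{abstract}

\section{Introduction}

Let $T$ be a real-valued isotropic Gaussian field on a homogeneous space
$X=G/K$ of a compact group, and let $F$ be a real function. The subordinated
field $F(T)$ is a sum of frequency components $F[T]_\pi$, indexed by
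irreducible representations of $G$. We ask when the normalized variable
$F[T]_\pi(x)$ satisfies a central limit theorem (CLT) along a sequence
$\{\pi\}$ of frequencies.

Suppose that $X$ is a connected Abelian group and that $F$ is the Hermite
polynomial $H_m$. Marinucci and Peccati \cite[Theorem 2]{MP08} proved that the
CLT holds if, and only if,
\begin{equation}
\max_{1\le q<m}\ \sup_\lambda\ \PP[Z_q=\lambda\mid Z_m=\pi]\topi 0,
\label{abel}
\end{equation}
where $Z$ is the random walk on the dual group whose step distribution is the
power spectrum of $T$.

The question comes from the analysis of the Cosmic Microwave Background, where
$X$ is the sphere $S^2$ and $G$ is not Abelian. This case was taken up in
\cite{MP10}. There, the conditions for general $m$ involve convolutions of
Clebsch--Gordan coefficients, and sufficient conditions in terms of bridges are
obtained for $m=2,3$. In \cite[Section 2]{MPerg} it was conjectured that, for
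Hermite transformations on $S^2$, the CLT is equivalent to
\textit{high-frequency ergodicity}, that is, to the consistency of the
empirical power spectrum. That paper analyzes the quadratic case, and suggests
that the equivalence may extend to other homogeneous spaces.

\bigskip

Our results hold for every polynomial $F$ of degree $m\ge2$.
\begin{itemize}
\item We characterize the CLT in terms of the bridges of $Z$ on all compact
groups and all compact symmetric spaces (Theorem \ref{T:main}). The answer
depends on $F$ only through $m$, and reduces to (\ref{abel}) on Abelian groups.
\item On irreducible symmetric spaces, the CLT holds if, and only if, the first
step of the bridge escapes to infinity. This is also equivalent to
high-frequency ergodicity, which proves the conjecture of \cite{MPerg}
(Theorem \ref{T:irr}). The equivalence fails on $S^2\times S^2$.
\item On $S^2$, condition (\ref{abel}) is sufficient for every $m$, but it is
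not necessary. For angular power spectra
$C_l\asymp(1+l)^\alpha e^{-\vartheta l}$, the CLT holds exactly when
$\alpha\ge-3/2$.
\end{itemize}

As in \cite{MP08,MP10}, we write the components as multiple Wiener--It\^o
integrals and rely on the contraction criteria of \cite{NuPe,PT}. We do not
compute the contractions. Instead, we estimate the largest singular values of
the kernels. The main new ingredient is Proposition \ref{P:deloc}: for an
irreducible symmetric pair, a $K$-fixed eigenvector of the Casimir operator in
the tensor product of two large irreducible representations is almost
orthogonal to every product vector.

\bigskip

Section \ref{S:setting} describes the setting, and Section \ref{S:state} states
the results. Sections \ref{S:chaos} and \ref{S:deloc} contain the probabilistic
and the algebraic tools, which are combined in Section \ref{S:proof}. Section
\ref{S:general} gives the counterexamples, and Section \ref{S:sphere} treats
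the sphere.

\section{General setting\label{S:setting}}

Let $G$ be a compact metrizable group, $K$ a closed subgroup, and $o$ the base
point of $X=G/K$. All invariant measures have mass one. We assume that $(G,K)$
is a \textit{Gelfand pair}: the $K$-fixed vectors of any irreducible unitary
representation form a space of dimension at most one (see \cite{Wolf}). Let
$\hat X$ be the set of classes for which this dimension is one. For
$\pi\in\hat X$ we write $V_\pi$ for the representation space, $d_\pi$ for its
dimension, $u_\pi$ for a $K$-fixed unit vector, and
$\varphi_\pi(go)=\langle gu_\pi,u_\pi\rangle$ for the spherical function. The
conjugate of $\pi$ is $\bar\pi$, and the trivial representation is $\pi_0$.

In any unitary representation, let $P_\pi$ be the projection on the
$\pi$-isotypic subspace. If $w$ is $K$-fixed, then $P_\pi w$ is zero or
generates a single copy of $V_\pi$, and
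\begin{equation}
P_\pi w=d_\pi\int_G\overline{\varphi_\pi(go)}\,gw\,dg,\qquad
\langle gw,w\rangle=\sum_{\pi\in\hat X}\|P_\pi w\|^2\varphi_\pi(go).
\label{proj}
\end{equation}
In particular,
\[
\varphi_\lambda\varphi_\mu=\sum_\pi c^\pi_{\lambda\mu}\varphi_\pi,\qquad
c^\pi_{\lambda\mu}\triangleq\|P_\pi(u_\lambda\otimes u_\mu)\|^2,\qquad
\sum_\pi c^\pi_{\lambda\mu}=1.
\]
We are mainly concerned with two classes of Gelfand pairs.

\bigskip

\textit{Compact groups -- }Here $X$ is any compact metrizable group, connected
or not, and $G=X\times X$ acts by left and right translations. Then $\hat X$ is
the unitary dual of $X$. If $\pi$ has degree $n_\pi$ and character $\chi_\pi$,
then $\varphi_\pi=\chi_\pi/n_\pi$ and $d_\pi=n_\pi^2$. The number
$c^\pi_{\lambda\mu}$ is $n_\pi/(n_\lambda n_\mu)$ times the multiplicity of
$\pi$ in $\lambda\otimes\mu$.

\bigskip

\textit{Compact symmetric spaces -- }Here $X$ is a compact connected Riemannian
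symmetric space, and $G$ is the identity component of its isometry group.
Passing to a finite cover of $G$, we may assume that
$G=G_0\times G_1\times\dots\times G_n$, where $G_0$ is a torus, that the
identity component of $K$ is $K_1\times\dots\times K_n$, and that each
$G_i/K_i$, $i\ge1$, is an irreducible symmetric space of compact type (see
\cite{Hel}). Each $(G_i,K_i)$ is a Gelfand pair. Hence every $\lambda\in\hat X$
factors as $\lambda^0\otimes\dots\otimes\lambda^n$, and so does $u_\lambda$. We
put
\[
\delta(\lambda,\mu)\triangleq\prod_{i=1}^n\min(d_{\lambda^i},d_{\mu^i}).
\]
We call $X$ \textit{irreducible} if $G_0$ is trivial and $n=1$. Examples are
the spheres and projective spaces of real dimension at least two, and the
compact simple Lie groups.

\bigskip

Let $T=\{T(x):x\in X\}$ be a real centered Gaussian field with unit variance.
We assume that it is measurable, mean-square continuous, and
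\textit{isotropic}, meaning that its law is $G$-invariant. By (\ref{proj}),
\[
\rho(x)\triangleq\E[T(x)T(o)]=\sum_{\lambda\in\hat X}p(\lambda)\varphi_\lambda(x)
\]
for a probability $p$ with $p(\bar\lambda)=p(\lambda)$, called the
\textit{spectrum}. Every such probability occurs. We keep the standing
assumption of \cite{MP08,MP10}.

\bigskip

\textbf{Assumption I -- }$p(\lambda)>0$ for every $\lambda\in\hat X$.

\bigskip

The frequency components of $F(T)$ are
\[
F[T]_\pi(go)\triangleq d_\pi\int_XF(T(gx))\,\overline{\varphi_\pi(x)}\,dx .
\]
On an Abelian group, $F[T]_\pi(o)$ is the usual Fourier coefficient. Set
\[
\sigma_\pi^2(F)\triangleq\E|F[T]_\pi(o)|^2,\qquad
Y_\pi(F)\triangleq\frac{F[T]_\pi(o)}{\sigma_\pi(F)},\qquad
\widetilde C_\pi(F)\triangleq\int_X\frac{|F[T]_\pi(x)|^2}{\sigma^2_\pi(F)}\,dx .
\]
Thus $\widetilde C_\pi(F)$ is the ratio of the empirical power spectrum of
$F(T)$ to its mean.

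The symbol $\{\pi\}$ denotes a sequence of distinct non-trivial elements of
$\hat X$. Splitting it in two if necessary, we assume that either all of its
terms are self-conjugate or none is. In the first case $\mathbf N$ denotes a
standard real Gaussian variable. In the second, $\mathbf N=N+iN'$ with $N,N'$
independent and $\mathcal N(0,1/2)$. The CLT under study is
\begin{equation}
Y_\pi(F)\overset{law}{\topi}\mathbf N.\label{CLT}
\end{equation}

We write $d_W$ for the $1$-Wasserstein distance. The letters $C,c$ denote
positive constants that do not depend on $\pi$, and $\asymp$ means equality up
to such constants.

\section{Necessary and sufficient conditions for polynomial transformations
(statements)\label{S:state}}

Following \cite{MP08,MP10}, let $Z$ be the Markov chain on $\hat X$ with
$Z_0=\pi_0$ and
\[
\PP[Z_{j+1}=\pi\mid Z_j=\lambda]=\sum_\mu p(\mu)c^\pi_{\lambda\mu}.
\]
Put $p_m(\pi)=\PP[Z_m=\pi]$, so that $\rho^m=\sum_\pi p_m(\pi)\varphi_\pi$. For
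fixed $m\ge2$ and $1\le q<m$, define
\[
B_q^\pi(\lambda,\mu)\triangleq
\frac{p_q(\lambda)\,p_{m-q}(\mu)\,c^\pi_{\lambda\mu}}{p_m(\pi)},\qquad
M_q^\pi(\lambda,\mu)\triangleq\sqrt{B_q^\pi(\lambda,\mu)\,c^\pi_{\lambda\mu}} .
\]
Then $B_q^\pi$ is a probability on $\hat X^2$. It describes the two pieces of a
bridge from $\pi_0$ to $\pi$ cut at time $q$, and its marginals are
$\PP[Z_q=\lambda\mid Z_m=\pi]$ and $\PP[Z_{m-q}=\mu\mid Z_m=\pi]$. The norm of
a matrix indexed by $\hat X^2$ is its operator norm on $\ell^2(\hat X)$.

\begin{theorem}\label{T:main}
Let $F$ be a real polynomial of degree $m\ge2$.

(\textbf{A}) If $X$ is a compact group, then (\ref{CLT}) holds if, and only if,
\[
\max_{1\le q<m}\|M_q^\pi\|\topi0 .
\]
Moreover, $d_W(Y_\pi(F),\mathbf N)\le C\max_q\|M_q^\pi\|$, where $C$ depends
only on $F$ and $p(\pi_0)$.

(\textbf{B}) If $X$ is a compact symmetric space, then (\ref{CLT}) holds if,
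and only if,
\begin{equation}
\max_{1\le q<m}\ \sup_{\lambda,\mu}\
\frac{B_q^\pi(\lambda,\mu)}{\delta(\lambda,\mu)}\topi0 .\label{condB}
\end{equation}
\end{theorem}

\textbf{Remark -- }On an Abelian group,
$c^\pi_{\lambda\mu}=\mathbf 1_{\lambda\mu=\pi}$. The matrix $M_q^\pi$ has one
non-zero entry in each row and column, and
$\|M_q^\pi\|^2=\sup_\lambda\PP[Z_q=\lambda\mid Z_m=\pi]$. So Part A contains
the criterion (\ref{abel}) of \cite{MP08}, and extends it from $H_m$ to all
polynomials of degree $m$.

\bigskip

Since $\delta\ge1$ and $B_q^\pi$ is bounded by its marginals, Part B has the
following consequence.

\begin{corollary}\label{C:suff}
On every compact symmetric space, (\ref{abel}) implies (\ref{CLT}) for all
polynomials of degree $m$.
\end{corollary}

On irreducible spaces one needs neither the supremum over $\lambda$ nor the
times $q>1$.

\begin{theorem}\label{T:irr}
Let $X$ be an irreducible compact symmetric space, and $F$ a real polynomial of
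degree $m\ge2$. The following conditions are equivalent:
\begin{enumerate}
\item the CLT (\ref{CLT}) holds;
\item $F(T)$ is high-frequency ergodic along $\{\pi\}$, that is,
$\E[(\widetilde C_\pi(F)-1)^2]\topi0$;
\item for every fixed $\lambda\in\hat X$,
$\ \PP[Z_1=\lambda\mid Z_m=\pi]\topi0$.
\end{enumerate}
\end{theorem}

The conjecture of \cite{MPerg} is the equivalence of 1 and 2 for $X=S^2$ and
$F=H_m$.

\section{Ancillary results about Wiener chaos\label{S:chaos}}

In this section $(G,K)$ is any Gelfand pair. Let $\HH$ be the complexification
of the Gaussian space spanned by $T$. The group acts unitarily on $\HH$ by
$gT(x)=T(gx)$, and $v=T(o)$ is $K$-fixed. Let $I_k$ be the multiple
Wiener--It\^o integral of order $k$, extended to complex kernels by linearity.
We use freely the product formula, and hypercontractivity, by which all $L^r$
norms are equivalent on a finite sum of chaoses (see \cite{NPbook}). For a
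symmetric $f\in\HH^{\otimes m}$ and $1\le q<m$, put
\[
\|f\|_{(q)}\triangleq\sup\{|\langle f,a\otimes b\rangle|:\
a\in\HH^{\otimes q},\ b\in\HH^{\otimes(m-q)},\ \|a\|=\|b\|=1\}.
\]
This is the norm of $f$ viewed as an operator. Hence contractions satisfy
\begin{equation}
\|f\otimes_qf'\|\le\|f\|_{(q)}\|f'\| .\label{contr}
\end{equation}
Also $\|\bar f\|_{(q)}=\|f\|_{(q)}$, and for real $f$ one may take $a,b$ real.

\begin{theorem}[Nourdin--Peccati--R\'eveillac; Lata\l a, Adamczak--Wolff]
\label{T:known}
Let $m\ge2$, and let all kernels be real and symmetric.

(\textbf{A}) Let $d\le2$, and let $I_m(f_1),\dots,I_m(f_d)$ be uncorrelated
with unit variance. The Wasserstein distance from their joint law to the
standard Gaussian law on $\mathbb R^d$ is at most
$C_m\max_{i,j}\max_{1\le q<m}\|f_i\otimes_qf_j\|$.

(\textbf{B}) If $Y=\sum_{k=1}^mI_k(f_k)$, then for every $r\ge2$
\[
\|Y\|_r\ge c_m\Big(\sqrt r\,\|Y\|_2+r\max_{1\le q<m}\|f_m\|_{(q)}\Big).
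\]
\end{theorem}

For Part A see \cite{NPR} or \cite[Chapter 6]{NPbook}. Part B is the lower
bound of \cite[Theorem 1.3]{AW}, which extends \cite{Lat}, restricted to
partitions with one or two blocks; the mean $k$th derivative of $Y$ is
$k!f_k$. That bound is dimension-free, so it passes to infinitely many
variables by approximation. For the use of the norms $\|\cdot\|_{(q)}$ in
describing general weak limits of multiple integrals, see \cite{As}.

\bigskip

Define the unit kernel $f_\pi$ and the number $\eta_\pi\le1$ by
\[
f_\pi\triangleq p_m(\pi)^{-1/2}P_\pi v^{\otimes m},\qquad
\eta_\pi\triangleq\max_{1\le q<m}\|f_\pi\|_{(q)} .
\]
When $c^\pi_{\lambda\mu}>0$, we also put
\[
e^\pi_{\lambda\mu}\triangleq
\frac{P_\pi(u_\lambda\otimes u_\mu)}{\sqrt{c^\pi_{\lambda\mu}}}
\in V_\lambda\otimes V_\mu,\qquad
w^\pi_{\lambda\mu}\triangleq
\sup_{\|a\|=\|b\|=1}|\langle e^\pi_{\lambda\mu},a\otimes b\rangle|^2 .
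\]
Both are set to zero when $c^\pi_{\lambda\mu}=0$.

\begin{lemma}\label{L:blocks}
Let $W_q^\pi$ be the matrix with entries
$(B_q^\pi(\lambda,\mu)w^\pi_{\lambda\mu})^{1/2}$. Then
\[
\max\Big(\|M_q^\pi\|,\ \sup_{\lambda,\mu}W_q^\pi(\lambda,\mu)\Big)
\le\|f_\pi\|_{(q)}\le\|W_q^\pi\| .
\]
\end{lemma}

\begin{proof}
We have $\langle gv^{\otimes q},v^{\otimes q}\rangle=\rho(go)^q$. By
(\ref{proj}), the representation generated by $v^{\otimes q}$ can be identified
with $\bigoplus_\lambda V_\lambda$ in such a way that
$v^{\otimes q}=\sum_\lambda\sqrt{p_q(\lambda)}\,u_\lambda$. Do the same for
$v^{\otimes(m-q)}$, and apply $P_\pi$ to the tensor product. This gives
\begin{equation}
f_\pi=\sum_{\lambda,\mu}\sqrt{B_q^\pi(\lambda,\mu)}\ e^\pi_{\lambda\mu}.
\label{blocks}
\end{equation}
Write $a=\sum\alpha_\lambda a_\lambda$ and $b=\sum\beta_\mu b_\mu$, with unit
vectors $a_\lambda\in V_\lambda$, $b_\mu\in V_\mu$ and
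$\alpha_\lambda,\beta_\mu\ge0$. Then
$|\langle f_\pi,a\otimes b\rangle|\le
\sum W_q^\pi(\lambda,\mu)\alpha_\lambda\beta_\mu$, which is the upper bound.
The choice $a_\lambda=u_\lambda$, $b_\mu=u_\mu$ gives
$\langle f_\pi,a\otimes b\rangle=
\sum M_q^\pi(\lambda,\mu)\alpha_\lambda\beta_\mu$, and hence the first lower
bound. The second follows by taking $a\in V_\lambda$ and $b\in V_\mu$.
\end{proof}

\begin{proposition}\label{P:eta}
Let $F$ have degree $m\ge2$. Then $d_W(Y_\pi(F),\mathbf N)\le C\eta_\pi$, where
$C$ depends only on $F$ and $p(\pi_0)$. Moreover, (\ref{CLT}) holds if, and
only if, $\eta_\pi\to0$.
\end{proposition}

\begin{proof}
Write $F=\sum_{k\le m}\gamma_kH_k$. Since $\mathbf N$ is symmetric, we may take
$\gamma_m>0$. From $H_k(T(go))=I_k(gv^{\otimes k})$ and (\ref{proj}), we get
for $\pi\ne\pi_0$
\[
F[T]_\pi(go)=\sum_{k=1}^m\gamma_kI_k(gP_\pi v^{\otimes k}),\qquad
\sigma_\pi^2(F)=\sum_{k=1}^mk!\,\gamma_k^2\,p_k(\pi).
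\]
The chain $Z$ stays put with probability at least $p(\pi_0)$, so
$p_{k+1}\ge p(\pi_0)p_k$. By Lemma \ref{L:blocks},
\begin{equation}
p(\pi_0)\frac{p_{m-1}(\pi)}{p_m(\pi)}=\PP[Z_1=\pi_0\mid Z_m=\pi]
=M_1^\pi(\pi_0,\pi)^2\le\eta_\pi^2 .\label{lower}
\end{equation}
Hence $p_k(\pi)\le C\eta_\pi^2p_m(\pi)$ for $k<m$. The projection of $Y_\pi(F)$
on the $m$th chaos is therefore $\beta_\pi Y_\pi(H_m)$, where
\begin{equation}
c\le\beta_\pi\le1,\qquad
\|Y_\pi(F)-Y_\pi(H_m)\|_2^2=2(1-\beta_\pi)\le C\eta_\pi^2 .\label{top}
\end{equation}

Now $Y_\pi(H_m)=I_m(f_\pi)/\sqrt{m!}$, and $\overline{f_\pi}=f_{\bar\pi}$. If
$\pi=\bar\pi$, this variable is real. Otherwise $f_\pi\perp\overline{f_\pi}$,
so its real and imaginary parts are uncorrelated with variance $1/2$. In both
cases, Theorem \ref{T:known}(A), (\ref{contr}) and (\ref{top}) give the bound
on $d_W$.

Conversely, assume (\ref{CLT}). By hypercontractivity all moments converge, so
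$\limsup\|\Re Y_\pi(F)\|_r\le\sqrt r$ for each $r\ge2$. Since $\beta_\pi\ge c$,
Theorem \ref{T:known}(B) gives $\limsup\|\Re f_\pi\|_{(q)}\le C/\sqrt r$, with
$C$ independent of $r$. The same holds for $\Im f_\pi$. Letting $r\to\infty$
shows that $\eta_\pi\to0$.
\end{proof}

\section{Ancillary results about tensor products\label{S:deloc}}

It remains to estimate $w^\pi_{\lambda\mu}$. On groups it can be computed.

\begin{lemma}\label{L:group}
If $X$ is a compact group, then $w^\pi_{\lambda\mu}=c^\pi_{\lambda\mu}$.
\end{lemma}

\begin{proof}
Let $U_\lambda$ be the space of the representation $\lambda$ of $X$. Then
$V_\lambda=\operatorname{End}(U_\lambda)$ with the Hilbert--Schmidt norm, and
$u_\lambda=\mathrm{Id}/\sqrt{n_\lambda}$. Let $Q$ be the projection on the
$\pi$-isotypic part of $U_\lambda\otimes U_\mu$, and suppose that its rank $k$
is positive. Then $P_\pi(u_\lambda\otimes u_\mu)=Q/\sqrt{n_\lambda n_\mu}$.
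Thus $c^\pi_{\lambda\mu}=k/(n_\lambda n_\mu)$ and
$e^\pi_{\lambda\mu}=Q/\sqrt k$.

By Schur's lemma, the partial traces of $Q$ are $(k/n_\lambda)\mathrm{Id}$ and
$(k/n_\mu)\mathrm{Id}$. For unit vectors $a,b$, apply the Cauchy--Schwarz
inequality to the trace of the product of $Q(a\otimes1)$ and $(1\otimes b)Q$:
\[
|\tr(Q(a\otimes b))|^2\le\tr(Q(aa^*\otimes1))\,\tr(Q(1\otimes b^*b))
=\frac{k^2}{n_\lambda n_\mu}.
\]
Equality holds for $a=u_\lambda$, $b=u_\mu$. Dividing by $k$ gives the claim.
\end{proof}

For symmetric spaces we argue by compactness. The rescaling below is a
contraction of Lie algebras in the sense of In\"on\"u and Wigner \cite{IW}, and
absolute continuity is obtained from Malliavin's integration by parts
criterion.

\begin{proposition}\label{P:deloc}
Let $G/K$ be an irreducible symmetric space of compact type, with $G$
semisimple and acting with finite kernel, and with $G$ and $K$ connected. For
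every $\varepsilon>0$ there is $R$ with the following property. If $V,V'$ are
irreducible unitary representations of $G$ of dimension at least $R$, and
$e\in V\otimes V'$ is a $K$-fixed unit eigenvector of the Casimir operator,
then $|\langle e,a\otimes b\rangle|^2<\varepsilon$ for all unit vectors
$a\in V$, $b\in V'$.
\end{proposition}

\begin{proof}
Let $\mathfrak g=\kk\oplus\pp$ be the Cartan decomposition, which is orthogonal
for the invariant inner product given by minus the Killing form. We use two
standard facts \cite{Hel}: $[\pp,\pp]=\kk$, and $K$ acts on $\pp$ irreducibly
and non-trivially. Fix orthonormal bases $(x_i)$ of $\pp$ and $(z_j)$ of $\kk$.

Let $x\in\mathfrak g$ act on $V$ and $V'$ as $iA_x$ and $iA'_x$. We regard
$A_x,A'_x$ as self-adjoint operators on $V\otimes V'$. They satisfy
$i[A_x,A_y]=A_{[x,y]}$, and likewise for $A'$. The operator
$\sum A_{x_i}^2+\sum A_{z_j}^2$ is a scalar $\kappa$, and we define $\kappa'$
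similarly. The Casimir operator of $V\otimes V'$ is
\[
\Omega=\sum_i(A_{x_i}+A'_{x_i})^2+\sum_j(A_{z_j}+A'_{z_j})^2 .
\]
Suppose that the statement fails for some $\varepsilon$, and take a sequence of
counterexamples with $\dim V,\dim V'\to\infty$. Then
$\kappa,\kappa'\to\infty$. We omit the index of the sequence; constants do not
depend on it.

\medskip

\textit{Step 1: a spectral law with an atom.} View $e$ as a $K$-equivariant
operator from $\overline{V'}$ to $V$, with Hilbert--Schmidt norm one. The
largest eigenvalue of $ee^*$ is at least $\varepsilon$. Its eigenspace is
$K$-invariant and has dimension at most $1/\varepsilon$. Choose a
$K$-irreducible subspace $E$ of it, and let $E'\subset V'$ correspond to
$e^*E$. Then $E'\simeq\overline E$ as a $K$-module, and the projection of $e$
on $E\otimes E'$ has squared norm at least $\varepsilon$.

For an operator $W$ on $V\otimes V'$, let $\tau(W)$ be the normalized trace of
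its compression to $E\otimes E'$, and put $\|W\|_\tau=\tau(W^*W)^{1/2}$. The
state $\tau$ is a product state, invariant under conjugation by $K\times K$.
Since $e$ is an eigenvector of $\Omega$,
\begin{equation}
\text{the spectral law of $\Omega$ under $\tau$ has an atom of mass at least
$\varepsilon^3$.}\label{atom}
\end{equation}
We will show that, along a subsequence, affine images of these laws converge
weakly to a law without atoms. Their distribution functions then converge
uniformly, which contradicts (\ref{atom}).

\medskip

\textit{Step 2: scales.} The center of $\kk$ acts on $E$ by scalars. So there
is $\zeta$ in this center such that $A_z=\langle\zeta,z\rangle$ on $E$ for
central $z$. For $z\in\kk$ put
\[
D_z=A_z-\langle\zeta,z\rangle,\qquad D'_z=A'_z+\langle\zeta,z\rangle .
\]
These operators preserve $E\otimes E'$, and vanish there when $z$ is central.
The semisimple algebra $[\kk,\kk]$ is orthogonal to $\zeta$, and has finitely
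many irreducible representations of dimension at most $1/\varepsilon$. Hence,
on $E\otimes E'$, the operators $D_z,D'_z$ have trace zero and norm at most
$C|z|$. On the whole space,
\begin{equation}
\begin{split}
\sum_iA_{x_i}^2&=\kappa-|\zeta|^2-2D_\zeta-\sum_jD_{z_j}^2,\\
\sum_i(A'_{x_i})^2&=\kappa'-|\zeta|^2+2D'_\zeta-\sum_j(D'_{z_j})^2 .
\end{split}\label{cas}
\end{equation}
Put $s^2=\sum_i\tau(A_{x_i}^2)$ and $t^2=\sum_i\tau((A'_{x_i})^2)$. Then
$s^2=\kappa-|\zeta|^2+O(1)$ and $t^2=\kappa'-|\zeta|^2+O(1)$. Moreover,
\[
|\langle\zeta,[x_i,x_k]\rangle|=|\tau([A_{x_i},A_{x_k}])|\le2s^2 .
\]
These brackets span $\kk$, so $|\zeta|\le Cs^2$. Likewise $|\zeta|\le Ct^2$. As
$\kappa,\kappa'\to\infty$, it follows that $s,t\to\infty$. Exchanging the two
factors if necessary and passing to a subsequence, we may assume that
\[
s/t\to\theta\in[0,1],\qquad\zeta/s^2\to h,
\]
where $h$ is central in $\kk$. For $x\in\pp$ put $a_x=A_x/s$ and $a'_x=A'_x/t$,
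and abbreviate $a_i=a_{x_i}$, $a'_i=a'_{x_i}$.

\medskip

\textit{Step 3: limits of moments.} Let $N_k$ be the maximum of $\|W\|_\tau$
over words $W$ of length $k$ in the $a_i,a'_i$. We have
$i[D_z,a_x]=a_{[z,x]}$ and $[D_z,a'_x]=0$. Moving $D_z$ to the right end of
such a word gives $\|D_zW\|_\tau\le C|z|(k+1)N_k$. Now use (\ref{cas}),
dropping its last term, which is non-positive:
\[
\sum_i\|a_iW\|_\tau^2\le
\frac{\kappa-|\zeta|^2}{s^2}N_k^2+\frac2{s^2}N_k\|D_\zeta W\|_\tau
\le C(k+1)N_k^2 .
\]
The same holds for the $a'_i$. By induction,
\begin{equation}
|\tau(W)|\le N_k\le C^k\sqrt{k!}\,.\label{growth}
\end{equation}
Moving all the $D$'s to the right shows that $\tau$ also stays bounded on each
fixed word in the $a_i,a'_i,D_{z_j},D'_{z_j}$.

Pass to a subsequence along which all these values converge. The limit is a
linear functional $L$ on non-commutative polynomials in these self-adjoint
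letters, with $L(1)=1$ and $L(W^*W)\ge0$. Write $U\equiv U'$ if
$L(W_1(U-U')W_2)=0$ for all words $W_1,W_2$, and put
$\omega(x,y)=\langle h,[x,y]\rangle$ for $x,y\in\pp$. The commutation relations
and (\ref{cas}) give
\begin{equation}
\begin{gathered}
i[a_x,a_y]\equiv\omega(x,y),\qquad
i[a'_x,a'_y]\equiv-\theta^2\omega(x,y),\qquad[a_x,a'_y]\equiv0,\\
\sum_i(a'_i)^2\equiv1+2\theta^2D'_h .
\end{gathered}\label{rel}
\end{equation}
The form $\omega$ is $K$-invariant. If $h\ne0$, it is non-zero because
$[\pp,\pp]=\kk$, and then it is non-degenerate because $\pp$ is irreducible.

\medskip

\textit{Step 4: joint laws.} Let $y_1,\dots,y_d$ be real linear combinations of
the $a_i,a'_i$ such that $[y_j,y_k]\equiv0$. Then $P\mapsto L(P(y))$ is well
defined on ordinary polynomials, and is non-negative on squares of real
polynomials. By (\ref{growth}), each marginal satisfies Carleman's condition.
Nussbaum's theorem \cite{Nus} states that such a functional is integration
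against a unique probability $\nu$ on $\mathbb R^d$. We call $\nu$ the
\textit{law} of $y$. It has Gaussian tails, by (\ref{growth}).

Suppose in addition that there are real linear combinations $\tilde y_j$ of the
$a_i,a'_i$ with $i[\tilde y_j,y_k]\equiv\mathbf 1_{j=k}$. We claim that $\nu$
is absolutely continuous. For polynomials $P$, the Cauchy--Schwarz inequality
gives
\[
\Big|\int\partial_jP\,d\nu\Big|=|L([\tilde y_j,P(y)])|
\le2L(\tilde y_j^2)^{1/2}\|P\|_{L^2(\nu)} .
\]
The inequality between the outer terms extends to trigonometric polynomials, by
Taylor expansion and the Gaussian tails. It then extends to
$\psi\in C_c^\infty(\mathbb R^d)$: expand the periodization of $\psi$ in a
Fourier series, and let the period tend to infinity. Thus
$|\int\partial_j\psi\,d\nu|\le C\|\psi\|_\infty$ for all $j$, which implies
absolute continuity \cite[Lemma 2.1.1]{Nua}.

\medskip

\textit{Step 5: the case $\theta h\ne0$.} Put $y_i=\theta a_i+a'_i$. By
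(\ref{rel}), $[y_j,y_k]\equiv0$ and $i[a_x,y_k]\equiv\theta\omega(x,x_k)$.
Since $\theta\omega$ is non-degenerate, Step 4 shows that the law $\nu$ of $y$
is absolutely continuous. Now
\[
\frac\Omega{t^2}=\sum_i\Big(\frac sta_i+a'_i\Big)^2
+\frac1{t^2}\sum_j(D_{z_j}+D'_{z_j})^2 .
\]
So the moments of $\Omega/t^2$ converge to those of $|\xi|^2$, where $\xi$ has
law $\nu$. The law of $|\xi|^2$ has no atoms. It has an exponential moment, so
convergence of moments implies weak convergence. This contradicts (\ref{atom}).

\medskip

\textit{Step 6: the case $\theta h=0$.} We have
\[
\frac{\Omega-\kappa-\kappa'+2|\zeta|^2}{2st}=\sum_ia_ia'_i
+\frac1{st}\Big(D'_\zeta-D_\zeta+\sum_jD_{z_j}D'_{z_j}\Big),
\]
and $\zeta/(st)\to\theta h=0$. So the $k$th moment of the left side converges
to $L((\sum_ia_ia'_i)^k)$. By (\ref{rel}), the $a'_i$ have a joint law $\nu'$,
carried by the unit sphere of $\pp$. Since $\tau$ is a product state,
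\[
L\Big(\big(\textstyle\sum_ia_ia'_i\big)^k\Big)
=\displaystyle\sum_{i_1,\dots,i_k}L(a_{i_1}\cdots a_{i_k})\,
L(a'_{i_1}\cdots a'_{i_k})=\int L(a_x^k)\,\nu'(dx).
\]
These are the moments of the mixture $\int\nu_x\,\nu'(dx)$, where $\nu_x$ is
the law of $a_x$. By (\ref{growth}), $\nu_x$ is weakly continuous in $x$, and
the mixture is determined by its moments. It therefore suffices to show that
$\nu_x$ has no atoms when $|x|=1$.

If $h\ne0$, choose $x'$ with $\omega(x',x)=1$, and apply Step 4 with $d=1$.

If $h=0$, the $a_i$ have a joint law $\nu$ on $\pp$. It is carried by the unit
sphere, by (\ref{cas}), and it is $K$-invariant because $\tau$ is. Hence
$\nu_x$ is the law of $\langle k\xi,x\rangle$, where $\xi$ has law $\nu$ and
$k$ is independent and uniform on $K$. For a fixed unit vector $\xi$, the
function $k\mapsto\langle k\xi,x\rangle$ is real-analytic on the connected
group $K$. Its mean is zero, since $\pp$ has no non-zero fixed vector. It is
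not identically zero, since $K\xi$ spans $\pp$. So it is non-constant, and each
of its level sets is null. Thus $\nu_x$ has no atoms, and we again contradict
(\ref{atom}).
\end{proof}

\section{Proofs of Theorems \ref{T:main} and \ref{T:irr}\label{S:proof}}

\begin{proof}[Proof of Theorem \ref{T:main}]
(\textbf{A}) By Lemmas \ref{L:blocks} and \ref{L:group},
$\|f_\pi\|_{(q)}=\|M_q^\pi\|$. Now apply Proposition \ref{P:eta}.

(\textbf{B}) Let $\Delta_\pi$ be the left side of (\ref{condB}). By Proposition
\ref{P:eta}, we must show that $\eta_\pi\to0$ if, and only if,
$\Delta_\pi\to0$.

If $c^\pi_{\lambda\mu}>0$, then $e^\pi_{\lambda\mu}$ is the tensor product of
the unit vectors $e^{\pi^i}_{\lambda^i\mu^i}$. As an operator it has rank at
most $\delta(\lambda,\mu)$, and its norm is the product of their norms. The
bound on the rank gives $w^\pi_{\lambda\mu}\ge1/\delta(\lambda,\mu)$. By Lemma
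\ref{L:blocks}, $\Delta_\pi\le\eta_\pi^2$, which proves necessity.

If $\delta(\lambda,\mu)>R\ge1$, then $\min(d_{\lambda^i},d_{\mu^i})>R^{1/n}$
for some $i\ge1$. The vector $e^{\pi^i}_{\lambda^i\mu^i}$ is $K_i$-fixed. It
lies in an isotypic subspace, so it is an eigenvector of the Casimir operator.
Proposition \ref{P:deloc} therefore yields
\[
\varepsilon(R)\triangleq
\sup\{w^\pi_{\lambda\mu}:\ \pi,\lambda,\mu\in\hat X,\ \delta(\lambda,\mu)>R\}
\longrightarrow0\qquad(R\to\infty),
\]
with the convention $\sup\emptyset=0$.

Next we count the pairs with $\delta\le R$. If $c^\pi_{\lambda\mu}>0$, then
$\pi\subset\lambda\otimes\mu$. Hence $d_\mu\ge d_\pi/d_\lambda$ and
$\mu\subset\bar\lambda\otimes\pi$. Comparing dimensions, we get
\begin{equation}
\#\{\mu:c^\pi_{\lambda\mu}>0\}\le d_\lambda^2 .\label{count}
\end{equation}
Fix $\pi$ and $\lambda$, and let $\mu$ satisfy $c^\pi_{\lambda\mu}>0$ and
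$\delta(\lambda,\mu)\le R$. The character $\mu^0$ is determined. Let $i\ge1$.
If $d_{\lambda^i}\le R$, then (\ref{count}) for $G_i$ leaves at most $R^2$
choices for $\mu^i$. Otherwise $d_{\mu^i}\le R$, and the semisimple group $G_i$
has finitely many such representations. So the number of possible $\mu$ is at
most some $D(R)$, independent of $\pi$ and $\lambda$. The same is true with
$\lambda$ and $\mu$ exchanged.

Split $W_q^\pi$ according to whether $\delta>R$ or $\delta\le R$. The first
part has Hilbert--Schmidt norm at most $\varepsilon(R)^{1/2}$, because
$B_q^\pi$ is a probability. The second has at most $D(R)$ non-zero entries in
each row and column, each at most $(R\Delta_\pi)^{1/2}$. By Lemma
\ref{L:blocks} and Schur's test,
\[
\eta_\pi\le\varepsilon(R)^{1/2}+D(R)(R\Delta_\pi)^{1/2}.
\]
Take the limit along $\{\pi\}$, and then let $R\to\infty$. This proves
sufficiency.
\end{proof}

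\begin{proof}[Proof of Theorem \ref{T:irr}]
Here $\delta(\lambda,\mu)=\min(d_\lambda,d_\mu)$. For each $R$, only finitely
many $\lambda$ have $d_\lambda\le R$. In particular $d_\pi\to\infty$.

$(3\to1)$ Since $Z$ may stay put from time $1$ to time $q$,
\[
\PP[Z_1=\lambda\mid Z_m=\pi]\ge
\frac{p(\lambda)\,p(\pi_0)^{q-1}}{p_q(\lambda)}\,\PP[Z_q=\lambda\mid Z_m=\pi],
\qquad1\le q<m .
\]
So both marginals of $B_q^\pi$ tend to zero on finite sets. It follows that
$\limsup\Delta_\pi\le1/R$ for every $R$, and Theorem \ref{T:main}(B) applies.

$(1\to2)$ By the product formula, with a tilde denoting symmetrization,
\begin{equation}
\widetilde C_\pi(H_m)-1=\sum_{q=0}^{m-1}\frac{q!}{m!}\binom mq^2
I_{2m-2q}(\widetilde\Lambda_q),\qquad
\Lambda_q\triangleq\int_Ggf_\pi\otimes_qg\overline{f_\pi}\,dg .\label{erg}
\end{equation}
For $q\ge1$, (\ref{contr}) gives $\|\Lambda_q\|\le\eta_\pi$. Also
$\|\Lambda_0\|^2=\int_X|\varphi_\pi|^2=1/d_\pi$. By Minkowski's inequality,
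isotropy, (\ref{top}) and hypercontractivity,
\[
\|\widetilde C_\pi(F)-\widetilde C_\pi(H_m)\|_2
\le\big\||Y_\pi(F)|^2-|Y_\pi(H_m)|^2\big\|_2\le C\eta_\pi .
\]
Hence $\|\widetilde C_\pi(F)-1\|_2\le C(\eta_\pi+d_\pi^{-1/2})$, which tends to
zero by Proposition \ref{P:eta}.

$(2\to3)$ We first pass from $F$ to $H_m$. For $u\in[0,1]$, let $O_u$ multiply
the $k$th chaos by $u^k$. By Mehler's formula, $O_u$ is a contraction of
$L^{2r}(\PP;L^2(X))$ for every $r\ge1$. On chaoses of order at most $m$, the
projection on the $m$th chaos is a fixed linear combination of the operators
$O_{j/m}$, $0\le j\le m$, by inversion of a Vandermonde matrix. Applying this
to the field $F[T]_\pi/\sigma_\pi(F)$ gives
\[
\beta_\pi^2\,\|\widetilde C_\pi(H_m)\|_r\le C_m\|\widetilde C_\pi(F)\|_r .
\]
Under Condition 2, hypercontractivity shows that
$\|\widetilde C_\pi(F)\|_r\to1$ for each $r$. Since $\beta_\pi\ge c$, we get
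$\limsup\|\widetilde C_\pi(H_m)-1\|_r\le C$, with $C$ independent of $r$.
Theorem \ref{T:known}(B), at order $2m$, now gives
$\limsup\|\widetilde C_\pi(H_m)-1\|_2\le C/\sqrt r$. So
$\widetilde C_\pi(H_m)\to1$ in $L^2$. The terms of (\ref{erg}) are orthogonal,
and therefore $\|\widetilde\Lambda_{m-1}\|\to0$.

Identify $a\otimes\bar b\in\HH^{\otimes2}$ with the operator
$\langle\cdot,b\rangle a$. Then $\Lambda_{m-1}$ is a positive operator, and so
is the tensor obtained by exchanging its two factors. Since $P_\lambda$
commutes with $G$, formula (\ref{blocks}) gives
\[
\tr(P_\lambda\Lambda_{m-1})=\|(P_\lambda\otimes\mathrm{Id})f_\pi\|^2
=\PP[Z_1=\lambda\mid Z_m=\pi].
\]
On $\HH$, the projection $P_\lambda$ has rank $d_\lambda$. Hence
\[
\PP[Z_1=\lambda\mid Z_m=\pi]\le2\tr(P_\lambda\widetilde\Lambda_{m-1})
\le2\sqrt{d_\lambda}\,\|\widetilde\Lambda_{m-1}\|\longrightarrow0,
\]
which is Condition 3.
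\end{proof}

\section{General $F$ and general homogeneous spaces\label{S:general}}

One would like the same criteria to hold for all
$F\in L^2(\mathbb R,e^{-x^2/2}dx)$ and on all homogeneous spaces. This section
shows that they do not. We have no criterion for arbitrary $F$. The sufficient
condition in \cite[Theorem 10]{MP08} does not supply one, because its
hypotheses 1 and 3 are incompatible under Assumption I. The first makes
$p_1(\pi)/p_2(\pi)$ converge to a positive limit, while the third makes it tend
to zero, by (\ref{lower}).

\begin{proposition}\label{P:nonpoly}
(\textbf{A}) If $T$ has continuous paths and $F$ is constant on a half-line,
then (\ref{CLT}) fails, even if it holds for all non-constant polynomials.

(\textbf{B}) On the circle there is a field $T$ for which (\ref{CLT}) holds
with $F(x)=|x|$, but fails for every polynomial of degree at least two.
\end{proposition}

\begin{proof}
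(\textbf{A}) The variable $\int_XT$ is a non-degenerate Gaussian, independent
of the bounded field $T-\int_XT$. So, with positive probability, all values of
$T$ lie in the half-line. On this event $F[T]_\pi=0$ for all $\pi\ne\pi_0$.
Example 3 below provides smooth fields for which all non-constant polynomials
satisfy the CLT.

(\textbf{B}) In this proof $\pi$ is the usual constant, $X=\mathbb R/\mathbb Z$,
and the frequencies are integers $k\to+\infty$. Take $p(0)=11/12$ and
$p(k)=(2\pi k)^{-2}$ for $k\ne0$. Then $\rho(t)=1-t(1-t)/2$ on $[0,1]$. Two
integrations by parts give $p_m(k)\sim m(2\pi k)^{-2}$. By (\ref{lower}) and
Proposition \ref{P:eta}, the CLT fails for every degree $m\ge2$.

Let $F(x)=|x|$. Then $\E|T(t)T(0)|=\Phi(\rho(t))$, where
$\Phi'(u)=(2/\pi)\arcsin u$. The function $(\Phi\circ\rho)'$ is absolutely
continuous on $[0,1]$, and equals $-1/2$ at $0$ and $1/2$ at $1$. Integrating
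by parts twice gives $\sigma_k^2(F)\sim(2\pi k)^{-2}$.

The process $T-T(0)$ is a standard Brownian bridge. Given this bridge, $T(0)$
is a non-degenerate Gaussian. So $\PP$ is equivalent to the probability
$\mathbb Q$ under which the two are independent with the same marginals. Under
$\mathbb Q$, Tanaka's formula reads $d|T|=dW+b\,dt+d\ell$. Here $W$ is a
Brownian motion, $b$ is a.s.\ integrable on $[0,1]$, and $\ell$ is the local
time at zero. With $\chi_k(t)=e^{-2\pi ikt}$, integration by parts gives
\[
2\pi ik\,F[T]_k(0)=\int_0^1\chi_k\,dW+\int_0^1\chi_k\,b\,dt
+\int_0^1\chi_k\,d\ell .
\]
The second integral tends to zero a.s., by the Riemann--Lebesgue lemma. For the
third, approximate $\ell$ by occupation times and use Fatou's lemma under
$\PP$. This shows that the measure $\E[d\ell_s\,d\ell_t]$ has a density bounded
by $(1-\rho(t-s)^2)^{-1/2}$, which is integrable. Hence the third integral
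tends to zero in $L^2(\PP)$, again by the Riemann--Lebesgue lemma.

Under $\mathbb Q$, the first integrals, for $k\ge1$, are independent copies of
$\mathbf N$. An i.i.d.\ sequence keeps its limit law under an absolutely
continuous change of probability. Since $\mathbf N$ is rotation-invariant,
(\ref{CLT}) follows.
\end{proof}

\textbf{Example 1} (\textit{Corollary \ref{C:suff} fails for general Gelfand
pairs}) -- Let $U(2)$ act on $S^3\subset\mathbb C^2$. This gives the Gelfand
pair $(U(2),U(1))$. In each irreducible representation, the center acts through
a character, whose integer index we call the charge. Charges add in tensor
products. There is a frequency $[L]$ with spherical function $z_1^L$, dimension
$L+1$ and charge $L$. There is also a frequency $(j)$ with charge zero and
spherical function $\mathsf P_j(2|z_1|^2-1)$, where $\mathsf P_j$ is the
Legendre polynomial. Since $|z_1|^2$ is uniform on $[0,1]$,
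\[
c^{[L]}_{[L],(j)}=(L+1)\int_0^1u^L\,\mathsf P_j(2u-1)\,du\longrightarrow1
\qquad(L\to\infty).
\]
Choose $0<L_1<L_2<\cdots$ so that this number is at least $1/2$ for $L=L_n$ and
$1\le j\le n$.

Now let $U(2)\times U(2)$ act on $X=S^3\times S^3$. Take $m=2$ and
$\pi_n=([L_n],[L_n])$. Let $p$ be proportional to $p'+p''$, defined as follows.
The measure $p'$ gives mass $2^{-n}$ to each of
\[
\lambda_{nj}=([L_n],(j)),\qquad\mu_{nj}=((j),[L_n]),\qquad1\le j\le n,
\]
and to their conjugates. The measure $p''$ is finite, everywhere positive and
invariant under conjugation. For every $n$, it gives mass at most $4^{-n}$ to
the set of frequencies having a charge of modulus at least $L_n/2$. Such a
measure exists, because each frequency lies in finitely many of these sets.

Consider $\sum(p'+p'')(\lambda)\,(p'+p'')(\mu)\,c^{\pi_n}_{\lambda\mu}$. By
additivity of charges, the terms involving $p''$ sum to $O(4^{-n})$. The
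remaining terms come from the pairs $(\lambda_{nj},\mu_{nj'})$ and their
transposes, and each lies between $4^{-n-1}$ and $4^{-n}$. Therefore
$\sup_\lambda\PP[Z_1=\lambda\mid Z_2=\pi_n]=O(1/n)$, so (\ref{abel}) holds. But
$M_1^{\pi_n}$ contains an $n\times n$ block with entries at least $c/n$, so its
norm is at least $c$. By Lemma \ref{L:blocks} and Proposition \ref{P:eta}, the
CLT fails.

\bigskip

\textbf{Example 2} (\textit{Ergodicity without Gaussianity on $S^2\times S^2$})
-- Take $F=H_2$, $\pi_n=(n,n)$, and $p$ proportional to $p'+p''$. Here $p'$
gives mass $2^{-n}$ to $(n,0)$ and to $(0,n)$. The finite measure $p''$ is
everywhere positive, and gives mass at most $8^{-n}$ to the frequencies with a
coordinate at least $n/2$. Then $B_1^{\pi_n}$ gives mass $1-o(1)$ to the pair
$((n,0),(0,n))$ and its transpose. On these pairs $\delta=1$, so the CLT fails.

By (\ref{blocks}), the normalized component at $(x,y)$ equals
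$\xi_n(x)\xi'_n(y)$, up to an error that tends to zero in $L^2$, and hence in
$L^4$. Here $\xi_n,\xi'_n$ are independent isotropic Gaussian harmonics of
degree $n$ with unit variance. Their squared $L^2(S^2)$ norms are distributed
as $\chi^2_{2n+1}/(2n+1)$. Thus $\widetilde C_{\pi_n}(H_2)\to1$ in $L^2$, and
irreducibility cannot be dropped from Theorem \ref{T:irr}.

\section{The sphere\label{S:sphere}}

Let $X=S^d$ with $d\ge2$. The frequencies are the degrees $l\ge0$ of spherical
harmonics. They are self-conjugate, $d_l\asymp(1+l)^{d-1}$, and
$c^l_{\lambda\mu}=0$ unless $|\lambda-\mu|\le l\le\lambda+\mu$. Here Corollary
\ref{C:suff} has a quantitative form, which covers all harmonic coefficients
of a given degree.

\begin{proposition}\label{P:sphere}
Let $F$ have degree $m\ge2$, and let $\psi\ne0$ be a real spherical harmonic of
degree $l\ge1$. Let $Y_\psi$ be $\int F(T(x))\psi(x)\,dx$ divided by its
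standard deviation. Then
\[
d_W(Y_\psi,\mathbf N)\le C\max_{1\le q<m}\ \sup_\lambda\
\PP[Z_q=\lambda\mid Z_m=l]^{1/2},
\]
where $C$ depends only on $F$, $d$ and $p(0)$.
\end{proposition}

\begin{proof}
By Schur orthogonality, the kernel $\int_G\psi(go)\,gv^{\otimes k}dg$ lies in
the copy of $V_l$ generated by $P_lv^{\otimes k}$, and has squared norm
$p_k(l)\|\psi\|_2^2/d_l$. The first equality in (\ref{lower}) therefore
controls the chaoses of order $k<m$, as in Proposition \ref{P:eta}. By Theorem
\ref{T:known}(A), it remains to bound $\|f\|_{(q)}$, where $f$ is the
normalized kernel of order $m$.

For $c^l_{\lambda\mu}>0$, let $J_{\lambda\mu}:V_l\to V_\lambda\otimes V_\mu$ be
the equivariant isometry sending $u_l$ to $e^l_{\lambda\mu}$. All sums below
run over such pairs. By (\ref{blocks}),
$f=\sum B^l_q(\lambda,\mu)^{1/2}J_{\lambda\mu}u$ for some unit vector
$u\in V_l$. Decompose unit vectors $a,b$ as in Lemma \ref{L:blocks}, and put
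$t_{\lambda\mu}=|\langle J_{\lambda\mu}u,a_\lambda\otimes b_\mu\rangle|^2$.

Fix $\lambda$, and view $J_{\lambda\mu}$ as an equivariant map
$S_\mu:V_l\otimes\overline{V_\lambda}\to V_\mu$. Its squared Hilbert--Schmidt
norm is $d_l$. By Schur's lemma, the vectors
$(d_\mu/d_l)^{1/2}S_\mu^*b_\mu$ are orthonormal. Bessel's inequality, applied
to $u\otimes\overline{a_\lambda}$, gives $\sum_\mu d_\mu t_{\lambda\mu}\le d_l$.
If $\mu\ge\lambda$, then $\mu\ge l/2$ and $d_\mu\ge cd_l$. Hence
$\sum_{\mu\ge\lambda}t_{\lambda\mu}\le C$ for every $\lambda$, and
\begin{align*}
\sum_{\lambda\le\mu}\big(B_q^l(\lambda,\mu)t_{\lambda\mu}\big)^{1/2}
\alpha_\lambda\beta_\mu
&\le\Big(\sum_{\lambda,\mu}B_q^l(\lambda,\mu)\beta_\mu^2\Big)^{1/2}
\Big(\sum_{\lambda\le\mu}t_{\lambda\mu}\alpha_\lambda^2\Big)^{1/2}\\
&\le C\sup_\mu\PP[Z_{m-q}=\mu\mid Z_m=l]^{1/2}.
\end{align*}
The terms with $\lambda>\mu$ are treated symmetrically. Together the two sums
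bound $|\langle f,a\otimes b\rangle|$.
\end{proof}

\textbf{Remark -- }We do not claim that the rates in Theorem \ref{T:main}(A)
and Proposition \ref{P:sphere} are optimal. For a single chaos, optimal rates
in terms of cumulants are known; see \cite{CCL} and the references there.

\bigskip

We close with two examples on $S^2$, where the usual angular power spectrum is
given by $p(l)=(2l+1)C_l/4\pi$. Put $A_n=4^{-n}\binom{2n}n\asymp(1+n)^{-1/2}$.
By Adams' formula for products of Legendre polynomials \cite{Ad}, the non-zero
coefficients are
\begin{equation}
c^{\,l}_{i+r,\,j+r}=\frac{2l+1}{2l+2r+1}\,\frac{A_iA_jA_r}{A_{l+r}},
\qquad i+j=l,\quad i,j,r\ge0 .\label{adams}
\end{equation}
We shall also use the bound
\begin{equation}
\PP[Z_1=\lambda\mid Z_m=l]\le\sum_{|\mu-l|\le\lambda}
\frac{p_{m-1}(\mu)}{p_m(l)} .\label{first}
\end{equation}

\textbf{Example 3} (\textit{The exact threshold for exponential decay}) -- Let
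$C_l\asymp(1+l)^\alpha e^{-\vartheta l}$ with $\vartheta>0$. We show that, for
every polynomial of degree $m\ge2$, the CLT holds as $l\to\infty$ if, and only
if, $\alpha\ge-3/2$. This should be compared with the exponential/algebraic
duality discussed in \cite[Section 7]{MP10}.

Put $\gamma=\alpha+3/2$ and $b_m(l)=A_le^{\vartheta l}p_m(l)$. Then
$b_1(l)\asymp(1+l)^{\gamma-1}$. By (\ref{adams}),
\[
b_m(l)=\sum_{i+j=l}\ \sum_{r\ge0}e^{-2\vartheta r}\,k_{ijr}\,
b_{m-1}(i+r)\,b_1(j+r),
\]
where $k_{ij0}=1$ and $0\le k_{ijr}\le C(1+r)$. If
$b_{m-1}(i+r)\le C(1+r)^Cb_{m-1}(i)$, the sum over $r$ is comparable to its
first term, and so $b_m(l)\asymp\sum_{i+j=l}b_{m-1}(i)b_1(j)$. By induction on
$m$,
\[
b_m(l)\asymp
\begin{cases}
(1+l)^{m\gamma-1},&\gamma>0,\\
(1+l)^{-1}\log^{m-1}(2+l),&\gamma=0,\\
(1+l)^{\gamma-1},&\gamma<0.
\end{cases}
\]
If $\gamma\ge0$, then (\ref{first}) tends to zero for each $\lambda$. If
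$\gamma<0$, then $\PP[Z_1=0\mid Z_m=l]\asymp1$, by (\ref{lower}). The claim
follows from Theorem \ref{T:irr}.

\bigskip

\textbf{Example 4} (\textit{Condition (\ref{abel}) is not necessary}) -- Let
$p(l)\asymp e^{-l^2}$ and $m=2$. In the notation of (\ref{adams}), for $l\ge1$,
\[
p(i+r)p(j+r)\asymp e^{-(l+2r)^2/2-(i-j)^2/2},\qquad
c^{\,l}_{i+r,\,j+r}\le C(1+|i-j|)\,l^{-1/2}.
\]
For $r=0$ and $i=\lfloor l/2\rfloor$, the coefficient is of order $l^{-1/2}$.
So $p_2(l)\asymp l^{-1/2}e^{-l^2/2}$, and
$\PP[Z_1=\lfloor l/2\rfloor\mid Z_2=l]\ge c$. Thus (\ref{abel}) fails. However,
for fixed $\lambda$, the right side of (\ref{first}) is
$O(l^{1/2}e^{l^2/2-(l-\lambda)^2})$, which tends to zero. By Theorem
\ref{T:irr}, the CLT holds for every quadratic polynomial.

\begin{thebibliography}{99}

\bibitem{AW} R. Adamczak and P. Wolff (2015). Concentration inequalities for
non-Lipschitz functions with bounded derivatives of higher order.
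\textit{Probab. Theory Related Fields} \textbf{162}, 531--586.

\bibitem{Ad} J.C. Adams (1878). On the expression of the product of any two
Legendre's coefficients by means of a series of Legendre's coefficients.
\textit{Proc. Roy. Soc. London} \textbf{27}, 63--71.

\bibitem{As} O.J. Assaad (2026). Weak limits of multiple Wiener integrals:
representation, extraction, and realization. arXiv:2608.12492.

\bibitem{CCL} H. Chen, Y. Chen and Y. Liu (2026). Optimal Gaussian
approximation for complex Wiener--It\^o integrals. arXiv:2610.04532.

\bibitem{Hel} S. Helgason (1978). \textit{Differential Geometry, Lie Groups,
and Symmetric Spaces}. Academic Press.

\bibitem{IW} E. In\"on\"u and E.P. Wigner (1953). On the contraction of groups
and their representations. \textit{Proc. Nat. Acad. Sci. USA} \textbf{39},
510--524.

\bibitem{Lat} R. Lata\l a (2006). Estimates of moments and tails of Gaussian
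chaoses. \textit{Ann. Probab.} \textbf{34}, 2315--2331.

\bibitem{MP08} D. Marinucci and G. Peccati (2006). High-frequency asymptotics
for subordinated isotropic fields on an Abelian compact group.
arXiv:math/0607044. Journal version: \textit{Stochastic Process. Appl.}
\textbf{118} (2008), 585--613. Theorem numbers refer to the preprint.

\bibitem{MP10} D. Marinucci and G. Peccati (2010). Group representations and
high-resolution central limit theorems for subordinated spherical random
fields. \textit{Bernoulli} \textbf{16}, 798--824. Section numbers refer to
arXiv:0706.2851.

\bibitem{MPerg} D. Marinucci and G. Peccati (2010). Ergodicity and Gaussianity
for spherical random fields. \textit{J. Math. Phys.} \textbf{51}, 043301.

\bibitem{NPbook} I. Nourdin and G. Peccati (2012). \textit{Normal
Approximations with Malliavin Calculus}. Cambridge University Press.

\bibitem{NPR} I. Nourdin, G. Peccati and A. R\'eveillac (2010). Multivariate
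normal approximation using Stein's method and Malliavin calculus.
\textit{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{46}, 45--58.

\bibitem{Nua} D. Nualart (2006). \textit{The Malliavin Calculus and Related
Topics}, 2nd edition. Springer.

\bibitem{NuPe} D. Nualart and G. Peccati (2005). Central limit theorems for
sequences of multiple stochastic integrals. \textit{Ann. Probab.} \textbf{33},
177--193.

\bibitem{Nus} A.E. Nussbaum (1965). Quasi-analytic vectors. \textit{Ark. Mat.}
\textbf{6}, 179--191.

\bibitem{PT} G. Peccati and C.A. Tudor (2005). Gaussian limits for
vector-valued multiple stochastic integrals. \textit{S\'eminaire de
Probabilit\'es XXXVIII}, 247--262. Springer.

\bibitem{Wolf} J.A. Wolf (2007). \textit{Harmonic Analysis on Commutative
Spaces}. American Mathematical Society.

\end{thebibliography}

\end{document}
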